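\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\FF{\mathbb{F}}
\def\M{\mathcal{M}}
\def\T{\mathcal{T}}
\def\d{\,\mathrm{d}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\arsinh}{arsinh}

\title[Omega Results and the Random Model]{Omega Results for the Divisor and Circle Problems Within a Factor Two of the Random Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a signed lower bound for exponential sums with positive coefficients that keeps the full factor $\cos\beta$ coming from the phase and holds on any large difference set. It follows that the error terms in the divisor and circle problems reach at least $4/7$ and $1/2$, respectively, of the maximal sizes predicted by their random models. We also obtain values of the conjectured maximal order at integer radii, and for the error term in the mean square of the Riemann zeta function.
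\end{abstract}
\maketitle

\section{Introduction}
Write $d(n)$ for the divisor function, and put
\[\Delta(x)=\sum_{n\leq x}d(n)-x\log x-(2\gamma-1)x,\qquad \kappa_\Delta=\tfrac34(2^{4/3}-1).\]
Soundararajan \cite{So} proved\footnote{Here $\log_2$ and $\log_3$ are iterated logarithms. We also write $e(x)=e^{2\pi ix}$ and $\sinc x=(\sin x)/x$, with $\sinc 0=1$.}
\[\Delta(x)=\Omega\left((x\log x)^{1/4}(\log_2x)^{\kappa_\Delta}(\log_3x)^{-5/8}\right).\]
Sourmelidis \cite{Sou} and Mahatab \cite{Ma} replaced $-5/8$ by $-3/8$ using the resonance method. Lamzouri \cite{La2} then removed the last factor and determined the sign:
\begin{equation}\label{eq:lamzouri}
\Delta(x)=\Omega_+\left((x\log x)^{1/4}(\log_2x)^{\kappa_\Delta}\right).
\end{equation}
This order is conjectured to be the true one \cite{La1}. If so, the size of the bound can only be improved through its constant. We determine that constant to within a factor $7/4$ of the predicted value.

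To state the prediction, let $\theta_q$, for squarefree $q$, be independent and uniform on $[0,1]$. By Heath-Brown \cite{HB}, the limiting distribution of $x^{-1/4}\Delta(x)$ is that of
\[\FF_\Delta=\frac1{\pi\sqrt2}\sum_{q\text{ squarefree}}\ \sum_{m\geq1}\frac{d(qm^2)}{(qm^2)^{3/4}}\cos\left(2\pi m\theta_q-\frac\pi4\right).\]
Heuristically, the range $x\leq X$ supplies $X^{1/2+o(1)}$ independent samples of $\FF_\Delta$. So the largest value of $x^{-1/4}\Delta(x)$ on $[1,X]$ is expected to be asymptotic to
\[V_\Delta(X)=\inf\left\{v:\PP(\FF_\Delta>v)\leq X^{-1/2}\right\}.\]
The tail bounds of Lau and Montgomery (see \cite{La1}) show that $V_\Delta(X)\asymp(\log X)^{1/4}(\log_2X)^{\kappa_\Delta}$. The heuristic only motivates this definition, and all our results are unconditional.

\begin{thm}\label{thm:divisor}
Fix $0\leq\delta<1$. For all sufficiently large $X$,
\[\sup_{X^\delta\leq x\leq X}\frac{\Delta(x)}{x^{1/4}}\geq\frac47(1-\delta)^{1/4}\,V_\Delta(X).\]
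Moreover, there are arbitrarily large $x$ with
\[\Delta(x)>0.62\,(x\log x)^{1/4}(\log_2x)^{\kappa_\Delta}.\]
\end{thm}

One would like to replace $4/7$ by $1-o(1)$, and to have the bound with both signs in every interval $[X,2X]$. We do not prove either statement.

Vorono\"i's formula reduces the problem to sums
\[F_\beta(x)=\sum_n a_n\cos(\lambda_nx+\beta),\qquad a_n\geq0.\]
In \cite[Theorem 6]{Ma} the phase $\beta$ is removed by a convolution. This loses the sign and confines the useful frequencies to one band. In \cite[Theorem 1.2]{La2} the phase is handled by a Gamma density, whose Fourier transform lies in a sector. The factor obtained there is smaller than $\cos\beta$, and as it approaches $\cos\beta$ the number of frequencies one can use becomes a vanishing fraction of $\log X$.

We first apply the box principle, and then put a discrete form of Lamzouri's kernel on the \emph{ranks} of the points in a box. The main term now sits at a single Fourier mode, where the kernel costs nothing. The result is Theorem~\ref{thm:main}. It has the factor $\cos\beta$, it uses essentially the whole range, and it treats all multiples of a frequency together. It has the following further applications.

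\begin{thm}[Circle Problem]\label{thm:circle}
Let $r(n)$ count the representations of $n$ as a sum of two squares, and let $P(x)=\sum_{1\leq n\leq x}r(n)-\pi x$. Define $V_P(X)$ in the same way as $V_\Delta(X)$, from the random model
\[\FF_P=\frac1{\pi}\sum_{q\text{ squarefree}}\ \sum_{m\geq1}\frac{r(qm^2)}{(qm^2)^{3/4}}\cos\left(2\pi m\theta_q+\frac\pi4\right)\]
for $-x^{-1/4}P(x)$. For fixed $0\leq\delta<1$ and all sufficiently large $X$,
\[\sup_{X^\delta\leq x\leq X}\frac{-P(x)}{x^{1/4}}\geq\frac12(1-\delta)^{1/4}\,V_P(X).\]
\end{thm}

\begin{thm}[Prescribed Radii]\label{thm:radii}
Fix $0<\epsilon<1/4$, and put $\kappa_P=\frac34(2^{1/3}-1)$. Let $T$ be large, and let $\T\subset[0,T]$ consist of at least $T^{3/4+\epsilon}$ points with mutual distances at least $1$. Then there are $R_1,R_2\in\T-\T$, both at least $T^{\epsilon/4}$, such that
\begin{align*}
\Delta(R_1^2)&\gg_\epsilon R_1^{1/2}(\log T)^{1/4}(\log_2T)^{\kappa_\Delta},\\
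-P(R_2^2)&\gg_\epsilon R_2^{1/2}(\log T)^{1/4}(\log_2T)^{\kappa_P}.
\end{align*}
\end{thm}

Thus the conjectured maximal order in the circle problem is reached by circles of integer radius, and even by circles whose radius is a difference of two primes.

\begin{thm}[Mean Square of the Riemann Zeta Function]\label{thm:riemann}
Put
\[E(x)=\int_0^x\left|\zeta\left(\tfrac12+it\right)\right|^2\d t-x\log\frac x{2\pi}-(2\gamma-1)x.\]
For fixed $0<\delta<1$ and all sufficiently large $X$,
\[\max_{X^\delta\leq x\leq X}\frac{E(x)}{x^{1/4}}\gg_\delta(\log X)^{1/4}(\log_2X)^{\kappa_\Delta}.\]
\end{thm}

This is the order conjectured in \cite{La1}. The bounds in \cite{Sou,Ma}, which refine that of Lau and Tsang \cite{LT}, are smaller by a factor $(\log_3X)^{3/8}$ and do not give the sign. Our deduction uses the dilation identity of \cite{LT}, and it could also start from Lamzouri's general theorem.

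\section{Large Values of Exponential Sums}
Throughout this section and the next, $\lambda_n\in\R$, $a_n\geq0$, $A=\sum_na_n<\infty$ and $|\beta|<\pi/2$. We put
\[F_\beta(x)=\sum_na_n\cos(\lambda_nx+\beta),\qquad \alpha=1-\frac{2|\beta|}\pi.\]

\subsection{A Sectorial Weight}
The negative binomial law is the discrete analogue of the kernel in \cite{La2}.

\begin{lem}\label{lem:weight}
For $Q\geq1$ there is a random integer $h\geq0$ with $\PP(h=0)=Q^{-\alpha}$ and $\E h\leq Q$, such that $W(z)=\E z^h$ satisfies
\[\operatorname{Re}\left(e^{i\beta}W(z)\right)\geq0\qquad(|z|=1).\]
\end{lem}
\begin{proof}
Take $W(z)=(Q-(Q-1)z)^{-\alpha}$. Its Taylor coefficients are nonnegative, and $W(1)=1$, $W(0)=Q^{-\alpha}$, $W'(1)=\alpha(Q-1)$. On $|z|=1$ the number $Q-(Q-1)z$ has positive real part. Hence $|\arg W(z)|\leq\pi\alpha/2=\pi/2-|\beta|$.
\end{proof}

\subsection{Construction of a Random Pair}\label{sec:pair}
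Let $\mu=(\mu_1,\dots,\mu_M)\in\R^M$ and $D\geq1$. Let $\T\subset\R$ be a finite set with
\[\Lambda:=|\T|D^{-M}>1.\]
Put $I=[-\frac1{2D},\frac1{2D})$. Choose independently $t$ uniform in $\T$, $\xi$ uniform in $I^M$, and $h$ as in Lemma~\ref{lem:weight} with $Q=\Lambda^{1/(1+\alpha)}$. Set
\[y=t\mu+\xi\bmod\Z^M,\qquad \T_y=\{s\in\T:\ y-s\mu\in I^M\bmod\Z^M\}.\]
List $\T_y$ as $t_0<\dots<t_{K-1}$, where $K=K(y)$, and read the indices modulo $K$. We have $t=t_l$ for some $0\leq l<K$, and we define $t^+=t_{l+h}$.

The law of $t^+-t$ takes the place of a resonator. Averaging over a random box and then using positivity inside it is an old device, familiar from Blichfeldt's packing bound and the Elias bound for codes.

\begin{thm}\label{thm:main}
Let $\M$ be a set of indices such that, for each $n\in\M$, we have $\lambda_n=2\pi m_n\mu_j$ for some integer $m_n$ and some $1\leq j\leq M$. Then
\[\max_{\substack{s,s'\in\T\\ s>s'}}F_\beta(s-s')\geq\cos\beta\sum_{n\in\M}a_n\sinc^2\left(\frac{\pi m_n}D\right)-4A\left(\frac{D^M}{|\T|}\right)^{\alpha/(1+\alpha)}.\]
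\end{thm}

\begin{rmk}
No linear independence is assumed, and $\M$ may be infinite. For $\beta=\pm\pi/4$, the last exponent is $1/3$, and Lemma~\ref{lem:hurwitz} below shows that the factor $\cos\beta$ cannot be increased.
\end{rmk}

\section{Proof of Theorem~\ref{thm:main}}
With respect to counting measure times Lebesgue measure, the pair $(t,y)$ has density $\Lambda^{-1}\mathbf 1_{t\in\T_y}$. So $y$ has density $K(y)/\Lambda$, and given $y$ the index $l$ is uniform on $\{0,\dots,K-1\}$.

\begin{lem}\label{lem:order}
We have $\PP(t^+\leq t)\leq2\Lambda^{-\alpha/(1+\alpha)}$.
\end{lem}
\begin{proof}
If $t^+\leq t$, then $h=0$ or $l+h\geq K$. Given $y$ and $h$, the second event has probability at most $h/K$. The density of $y$ shows that $\E(1/K)\leq1/\Lambda$. Since $h$ is independent of $y$, we get $\PP(t^+\leq t)\leq Q^{-\alpha}+Q/\Lambda$, which is the stated bound.
\end{proof}

\begin{lem}\label{lem:positive}
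For every real $\lambda$,
\[\E\cos\left(\lambda(t^+-t)+\beta\right)\geq0.\]
If $\lambda=2\pi m\mu_j$ with $m\in\Z$, the left side is at least $\cos\beta\,\sinc^2(\pi m/D)$.
\end{lem}
\begin{proof}
Fix $y$, and expand $e^{i\lambda t_l}=\sum_{k\bmod K}c_ke(kl/K)$ as a function of $l$. Averaging over $l$ and then over $h$ gives
\[\E\left(e^{i\lambda(t^+-t)}\mid y\right)=\sum_{k\bmod K}|c_k|^2\,W(e(k/K)).\]
Multiply by $e^{i\beta}$ and take real parts. Every term is then nonnegative by Lemma~\ref{lem:weight}, and the term $k=0$ equals $|c_0|^2\cos\beta$. Therefore
\[\E\cos\left(\lambda(t^+-t)+\beta\right)\geq\cos\beta\ \E|c_0|^2\geq0.\]
Now $c_0=\E(e^{i\lambda t}\mid y)$. If $\lambda=2\pi m\mu_j$, the Cauchy--Schwarz inequality gives
\[\E|c_0|^2\geq\left|\E\left(c_0e(-my_j)\right)\right|^2=\left|\E\,e(-m\xi_j)\right|^2=\sinc^2(\pi m/D).\qedhere\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
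Let $G$ be the maximum in the statement. Both $|G|$ and $|F_\beta|$ are at most $A$. Summing Lemma~\ref{lem:positive} with weights $a_n$, we obtain
\[\cos\beta\sum_{n\in\M}a_n\sinc^2(\pi m_n/D)\leq\E F_\beta(t^+-t)\leq G+2A\,\PP(t^+\leq t).\]
The theorem follows from Lemma~\ref{lem:order}.
\end{proof}

\section{Applications}
We treat the divisor and circle problems together, with the following data.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
 &\text{divisor}&\text{circle}\\ \hline
\mathcal E(t)&t^{-1/2}\Delta(t^2)&-t^{-1/2}P(t^2)\\
a_n&d(n)n^{-3/4}/(\pi\sqrt2)&r(n)n^{-3/4}/\pi\\
\lambda_n,\ \beta&4\pi\sqrt n,\ -\pi/4&2\pi\sqrt n,\ \pi/4\\
\vartheta&2^{4/3}&2^{1/3}\\
\log D,\ \eta,\ \sigma&14,\ 0.939,\ 0.045&10.5,\ 0.931,\ 0.15
\end{array}
\]
We drop the subscripts from $\FF$, $V$ and $\kappa=\frac34(\vartheta-1)$. The truncated Vorono\"i formulas \cite[Chapters 3 and 13]{Iv} state that, for $t\geq2$ and $1\leq N\leq t^{O(1)}$,
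\begin{equation}\label{eq:voronoi}
\mathcal E(t)=\sum_{n\leq N}a_n\cos(\lambda_nt+\beta)+O\left(t^{1/2+\varepsilon}N^{-1/2}+t^{-1/2+\varepsilon}\right).
\end{equation}
Here and below, $\varepsilon>0$ is arbitrarily small.

\subsection{The Random Model}
For squarefree $q$, put
\[f_q(\theta)=\sum_{m\geq1}a_{qm^2}\cos(2\pi m\theta+\beta),\qquad B_q=f_q(0)=\cos\beta\sum_{m\geq1}a_{qm^2}.\]
Thus $\FF=\sum_qf_q(\theta_q)$. If $a_q=0$ then $f_q=0$, and we discard such $q$. The first lemma will show that $f_q$ is largest at $0$, despite the phase.

\begin{lem}\label{lem:hurwitz}
Let $g_\omega(\theta)=\sum_{m\geq1}m^{-3/2}\cos(2\pi m\theta+\omega)$. For all real $\theta$,
\[g_{\pm\pi/4}(\theta)\leq g_{\pm\pi/4}(0),\qquad g_0(\theta)\geq\zeta(3/2)-2\pi|\theta|^{1/2}.\]
\end{lem}
\begin{proof}
Let $\phi(\theta)=\zeta(-\frac12,\theta)$, the Hurwitz zeta function. It is concave for $\theta>0$, since $\phi''(\theta)=-\frac14\zeta(\frac32,\theta)$. Hurwitz's formula gives
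\[g_{\pi/4}(\theta)=-2\sqrt2\,\pi\phi(\theta)\qquad(0<\theta\leq1).\]
So the continuous periodic function $g_{\pi/4}$ is convex on $[0,1]$, and it is largest at the integers. As $g_{-\pi/4}(\theta)=g_{\pi/4}(-\theta)$, the first claim follows.

For the second we may assume $0<\theta<1$. We have $\sqrt2g_0=g_{\pi/4}+g_{-\pi/4}$ and $\phi(\theta)=\theta^{1/2}+\phi(1+\theta)$. Hence
\[g_0(\theta)=-2\pi\left(\theta^{1/2}+\phi(1+\theta)+\phi(1-\theta)\right)\geq-2\pi\theta^{1/2}-4\pi\phi(1),\]
and $-4\pi\phi(1)=\zeta(3/2)$.
\end{proof}

\begin{lem}\label{lem:class}
For every $q$ we have

\noindent{\rm(i)}\quad $f_q(\theta)\leq B_q$ for all $\theta$;

\noindent{\rm(ii)}\quad $\int_0^1f_q(\theta)^2\d\theta\leq\sigma B_q^2$;

\noindent{\rm(iii)}\quad $\cos\beta\sum_ma_{qm^2}\sinc^2(\pi m/D)\geq\eta B_q$.
\end{lem}
\begin{proof}
Put $e_p=1$ if $p\mid q$ and $e_p=2$ if $p\nmid q$, except that in the circle case $e_p=0$ for all $p\not\equiv1\pmod4$. Let $\rho_q$ be multiplicative with $\rho_q(p^j)=e_p$ for $j\geq1$. Then
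\begin{equation}\label{eq:coeff}
\frac{a_{qm^2}}{a_q}=m^{-3/2}\prod_{p^j\|m}(1+je_p)=m^{-3/2}\sum_{k\mid m}\rho_q(k).
\end{equation}
Hence $f_q(\theta)=a_q\sum_k\rho_q(k)k^{-3/2}g_\beta(k\theta)$, and Lemma~\ref{lem:hurwitz} gives (i).

By Parseval's identity, $B_q^{-2}\int_0^1f_q^2=\sum_ma_{qm^2}^2/(\sum_ma_{qm^2})^2$. This is an Euler product. With $x=p^{-3/2}$, its factor at $p$ is $(1-x)/(1+x)$ times
\[1,\qquad\frac{1+x^2}{(1+x)^2},\qquad\frac{1+6x^2+x^4}{(1+x)^4}\]
for $e_p=0,1,2$ respectively. These three numbers are in decreasing order. So in the two cases the product is at most
\[\frac{\zeta(3)^4}{\zeta(6)\zeta(3/2)^4}<0.045\qquad\text{and}\qquad\frac{\zeta(3)}{\zeta(3/2)^2}\cdot\frac{1+5^{-3}}{(1+5^{-3/2})^2}<0.15,\]
where we used $\zeta(3/2)=2.6123\ldots$ and $\zeta(3)=1.2020\ldots$. This proves (ii).

For (iii), let $\xi,\xi'$ be independent and uniform on an interval of length $1/D$. Then $\E|\xi-\xi'|^{1/2}=\frac8{15}D^{-1/2}$. The quantity
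\[\frac1{\zeta(3/2)}\sum_{m\geq1}\frac{\sinc^2(\pi km/D)}{m^{3/2}}=\frac{\E\,g_0(k(\xi-\xi'))}{\zeta(3/2)}\]
is nonnegative. By Lemma~\ref{lem:hurwitz} it is also at least $1-1.283(k/D)^{1/2}$. Since $\min(1,z)\leq z^{2/3}$, it is at least $1-1.181(k/D)^{1/3}$. Put
\[Z_q(s)=\sum_k\frac{\rho_q(k)}{k^{s}}=\prod_p\left(1+\frac{e_p}{p^s-1}\right).\]
By \eqref{eq:coeff}, the left side of (iii) is at least
\[B_q\left(1-1.181\,D^{-1/3}\,\frac{Z_q(7/6)}{Z_q(3/2)}\right).\]
Each Euler factor of the last ratio increases with $e_p$, so the ratio is largest for $q=1$. In the two cases,
\[Z_1(s)=\frac{\zeta(s)^2}{\zeta(2s)}\qquad\text{and}\qquad Z_1(s)=\frac{\zeta(s)L(s,\chi_4)}{(1+2^{-s})\zeta(2s)},\]
where $\chi_4$ is the nontrivial character modulo $4$. We have $\zeta(7/6)<6.59$, $\zeta(7/3)>1.415$, $L(7/6,\chi_4)<0.82$ and $L(3/2,\chi_4)>0.864$. So the ratio is less than $5.41$ and $1.91$ respectively. Inserting the values of $D$ gives (iii).
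\end{proof}

Let $b_1\geq b_2\geq\cdots$ be the numbers $B_q$ in decreasing order, and put $S(M)=\sum_{j\leq M}b_j$.

\begin{lem}\label{lem:count}
There is a constant $C>0$ such that
\[b_j\sim B_1C^{3/4}j^{-3/4}(\log j)^\kappa,\qquad S(M)\sim4B_1C^{3/4}M^{1/4}(\log M)^\kappa.\]
In the divisor case, $B_1>2.36$ and $C>0.088$.
\end{lem}
\begin{proof}
We use the following case of \cite[Theorem 2.1]{KM}, which extends a theorem of Balasubramanian and Ramachandra \cite{BR}. Let $\nu\geq0$ be multiplicative and supported on squarefree integers. Suppose that, for all large $p$, we have $\nu(p)=2$ in the divisor case and $\nu(p)=1+\chi_4(p)$ in the circle case. Then
\begin{equation}\label{eq:count}
\#\{q:\nu(q)>0,\ q\nu(q)^{-4/3}\leq x\}\sim Cx(\log x)^{\vartheta-1}
\end{equation}
with $C>0$. In the divisor case,
\begin{equation}\label{eq:C}
C=\frac1{\Gamma(\vartheta)}\prod_p\left(1-\frac1p\right)^\vartheta\left(1+\frac{\nu(p)^{4/3}}p\right).
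\end{equation}

By \eqref{eq:coeff}, $B_q=B_1\nu(q)q^{-3/4}$ with $\nu(p)=2/(1+p^{-3/2})$, except that in the circle case $\nu(2)=1$ and $\nu(p)=0$ for $p\equiv3\pmod4$. Deleting the denominators $1+p^{-3/2}$ for $p>z$ multiplies $\nu(q)$ by $1+O(z^{-1/2})$, uniformly in $q$. We apply the cited result to the modified function and let $z\to\infty$. This gives \eqref{eq:count} and \eqref{eq:C} for our $\nu$. Inverting \eqref{eq:count} gives the formula for $b_j$, and summation gives the one for $S(M)$.

In the divisor case, $B_1=\zeta(3/2)^3/(2\pi\zeta(3))>2.36$. The factors in \eqref{eq:C} for $p=2,3,5,7,11,13$ exceed
\[0.3210,\quad0.5990,\quad0.8260,\quad0.9056,\quad0.9602,\quad0.9713,\]
so their product exceeds $0.134$. For $p\geq17$, the logarithm of the factor is at least
\[-\frac\vartheta{p(p-1)}-\frac{4\vartheta}{3p^{5/2}}-\frac{\vartheta^2}{2p^2}\geq-\frac7{p^2}.\]
Since $\sum_{p\geq17}p^{-2}<0.0166$ and $\Gamma(\vartheta)<1.35$, we get $C>0.088$.
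\end{proof}

\begin{lem}\label{lem:model}
Let $X$ be large and $\ell=\frac12\log X$. Then $V(X)\leq0.846\,S(\ell)$ in the divisor case, and $V(X)\leq S(\ell)$ in the circle case.
\end{lem}
\begin{proof}
We argue as in Bennett's inequality \cite{Be}. The function $(e^x-1-x)/x^2$ increases on $\R$, and $f_q$ has mean zero. So Lemma~\ref{lem:class}(i) and (ii) give, for $u>0$,
\[\log\E\,e^{uf_q(\theta_q)}\leq\Psi(uB_q),\qquad\Psi(v)=\log\left(1+\sigma(e^v-1-v)\right).\]
The series for $\FF$ converges almost surely, because $\sum B_q^2<\infty$. By independence, Fatou's lemma and Markov's inequality,
\begin{equation}\label{eq:chernoff}
V(X)\leq\frac1u\Big(\ell+\sum_j\Psi(ub_j)\Big).
\end{equation}
Put
\[J=\int_0^\infty\Psi(v)v^{-7/3}\d v,\qquad\tau=\left(\frac9{4J}\right)^{3/4},\qquad u=\frac{4\tau\ell}{S(\ell)}.\]
By Lemma~\ref{lem:count}, $ub_j\to\tau x^{-3/4}$ when $j/\ell\to x>0$. The same lemma gives $ub_j\ll(j/\ell)^{-4/5}+(j/\ell)^{-2/3}$ for all $j$. As $\Psi(v)\ll\min(v,v^2)$, dominated convergence yields
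\[\frac1\ell\sum_j\Psi(ub_j)\longrightarrow\int_0^\infty\Psi(\tau x^{-3/4})\d x=\frac43\tau^{4/3}J=3.\]
So \eqref{eq:chernoff} gives $V(X)\leq\left((4J/9)^{3/4}+o(1)\right)S(\ell)$.

It remains to bound $J$. For $v\leq3$ we use $\Psi(v)\leq\sigma(e^v-1-v)$ and
\[\int_0^3(e^v-1-v)v^{-7/3}\d v=\sum_{k\geq2}\frac{3^{k-4/3}}{k!\,(k-4/3)}<2.7.\]
For $v\geq3$ we use $\Psi(v)\leq v+\log(\sigma+e^{-3})$. Thus
\[J\leq2.7\sigma+3^{2/3}+\tfrac34\cdot3^{-4/3}\log(\sigma+e^{-3}).\]
This is less than $1.8$ for $\sigma=0.045$, and less than $2.21$ for $\sigma=0.15$. The lemma follows, since $0.8^{3/4}<0.846$ and $2.21<9/4$.
\end{proof}

\subsection{Divisor and Circle Problems}(Proof of Theorems~\ref{thm:divisor} and~\ref{thm:circle})

For $U>0$ let $k_U(u)=U\max(0,1-U|u|)$. This is a probability density, and $\int k_U(u)e^{i\lambda u}\d u=\sinc^2(\lambda/2U)$. Define
\[G_U(t)=\sum_{n\geq1}a_n\sinc^2\left(\frac{\lambda_n}{2U}\right)\cos(\lambda_nt+\beta).\]
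Its coefficients are nonnegative, and
\begin{equation}\label{eq:mass}
\sum_{n\geq1}a_n\sinc^2(\lambda_n/2U)\ll1+U^{3/5}.
\end{equation}
We average \eqref{eq:voronoi} around $t$, with $N=t^2$. The terms $n>t^2$ of $G_U$ contribute $O(U^2t^{-3/2+\varepsilon})$. So for large $t$,
\begin{equation}\label{eq:smooth}
\int\mathcal E(t+u)k_U(u)\d u=G_U(t)+O(1)\qquad(1\leq U\leq t^{1/3}).
\end{equation}

Let $T=X^{1/2}$ and $\ell=\log T$, and fix $0<\epsilon<1-\delta$. Let $\T$ be the set of multiples of $2T^\delta\ell^3$ in $[0,T-1]$, and put
\[M=\left\lfloor\frac{(1-\delta-\epsilon)\ell}{\log D}\right\rfloor.\]
Choose distinct $q_1,\dots,q_M$ with $B_{q_j}=b_j$. We apply Theorem~\ref{thm:main} to $G_\ell$, with
\begin{equation}\label{eq:choice}
\mu_j=\frac{\lambda_{q_j}}{2\pi},\qquad\M=\{q_jm^2:\ 1\leq j\leq M,\ m\geq1\}.
\end{equation}
Since $D^M/|\T|\leq T^{-\epsilon+o(1)}$, the error term is $o(1)$ by \eqref{eq:mass}.

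The bounds $B_q\ll q^{-3/4+\varepsilon}$ and $b_M\gg M^{-3/4}$ give $q_j\leq\ell^{1+o(1)}$. Hence $\sinc^2(m\lambda_{q_j}/2\ell)\to1$ for each fixed $m$, uniformly in $j$. Also $a_{qm^2}/a_q\leq d(m^2)m^{-3/2}$, which is summable. So the smoothing changes the contribution of each $q_j$ by $o(b_j)$, uniformly in $j$. By Lemma~\ref{lem:class}(iii), there is $t$ with
\begin{equation}\label{eq:large}
2T^\delta\ell^3\leq t\leq T-1,\qquad G_\ell(t)\geq(\eta-o(1))S(M).
\end{equation}
For $|u|\leq1$ we have $X^\delta\leq(t+u)^2\leq X$. We now use \eqref{eq:smooth} and Lemma~\ref{lem:count}, and let $\epsilon\to0$. This gives
\begin{equation}\label{eq:final}
\sup_{X^\delta\leq x\leq X}\mathcal E(\sqrt x)\geq\left(\frac{\eta}{(\log D)^{1/4}}-o(1)\right)(1-\delta)^{1/4}S(\ell).
\end{equation}

The constant $\eta(\log D)^{-1/4}$ exceeds $0.485$ in the divisor case and $0.517$ in the circle case. Since $0.485>\frac47\cdot0.846$ and $0.517>\frac12$, Lemma~\ref{lem:model} gives the first part of Theorem~\ref{thm:divisor}, and Theorem~\ref{thm:circle}.

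In the divisor case, Lemma~\ref{lem:count} gives $0.485\cdot4B_1C^{3/4}\cdot2^{-1/4}>0.62$. By \eqref{eq:final} with $\delta=0$, for every large $X$ there is therefore $1\leq x\leq X$ with
\[x^{-1/4}\Delta(x)>0.62\,(\log X)^{1/4}(\log_2X)^{\kappa_\Delta}.\]
These $x$ tend to infinity with $X$, and the second part of Theorem~\ref{thm:divisor} follows. \qed

\begin{rmk}
The proof of \eqref{eq:lamzouri} in \cite{La2}, whose parameters were not chosen with the constant in mind, gives a lower bound smaller than $0.03\,S(\ell)$, where \eqref{eq:final} gives $0.485\,S(\ell)$.
\end{rmk}

\subsection{Prescribed Radii}(Proof of Theorem~\ref{thm:radii})

Here we cannot smooth, so we use \eqref{eq:voronoi} directly. Keep only every $\lceil T^{\epsilon/4}\rceil$-th point of $\T$. The resulting set $\T'$ has $\gg T^{3/4+3\epsilon/4}$ elements, and its positive differences lie in $[T^{\epsilon/4},T]$. On this interval, \eqref{eq:voronoi} holds with $N=T^{1+\epsilon/4}$ and error $O(1)$.

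We apply Theorem~\ref{thm:main} to this finite sum and to $\T'$, with $M=\lfloor\epsilon\log T/(4\log D)\rfloor$ and the choice \eqref{eq:choice}, restricted to $n\leq N$. We have $A\ll N^{1/4}\log N$, so the error term is
\[\ll T^{1/4+\epsilon/16}(\log T)\left(T^{-3/4-\epsilon/2}\right)^{1/3}=o(1).\]
As before, $q_j\leq(\log T)^{1+o(1)}$, so the restriction $n\leq N$ changes the main term by $o(S(M))$. Hence some positive $R\in\T'-\T'$ has $\mathcal E(R)\geq(\eta-o(1))S(M)$. Lemma~\ref{lem:count} completes the proof in both cases. \qed

\subsection{Mean Square of the Riemann Zeta Function}(Proof of Theorem~\ref{thm:riemann})

We use the data of the divisor problem. Let $G_U^*$ be defined like $G_U$, with $(-1)^na_n$ in place of $a_n$, and put $\mathcal E^*(s)=E(2\pi s^2)/(2\pi\sqrt s)$. We first show that, for large $t$,
\begin{equation}\label{eq:smoothE}
\int\mathcal E^*(t+u)k_U(u)\d u=G_U^*(t)+O(1)\qquad(1\leq U\leq t^{1/10}).
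\end{equation}
For $|s-t|\leq1$, Atkinson's formula \cite[Chapter 15]{Iv} reads
\begin{align*}
\mathcal E^*(s)={}&\sum_{n\leq t^2}(-1)^na_nw_n(s)\cos\varphi_n(s)\\
&-\frac1{\pi\sqrt s}\sum_{n\leq N'}\frac{d(n)\cos\left(2\pi s^2\log(s^2/n)-2\pi s^2+\frac\pi4\right)}{\sqrt n\,\log(s^2/n)}+O(1).
\end{align*}
Here $N'=\frac{3-\sqrt5}2t^2+O(t)$ and, with $z=\sqrt n/(2s)$,
\[w_n(s)=\frac{z(1+z^2)^{-1/4}}{\arsinh z},\qquad\varphi_n(s)=4\pi s^2\left(\arsinh z+z\sqrt{1+z^2}\right)-\frac\pi4.\]

We may make $N'$ independent of $s$ at a cost $O(1)$. The phases in the second sum have derivative $4\pi s\log(s^2/n)\gg t$. As $k_U''$ is a measure of total variation $4U^2$, two integrations by parts show that this sum contributes $O(U^2t^{-3/2+\varepsilon})$ to \eqref{eq:smoothE}.

In the first sum, $\varphi_n'(s)=8\pi s\arsinh z\asymp\sqrt n$. The same argument bounds the terms $n>\sqrt t$ by
\[\ll U^2\sum_{n>\sqrt t}\frac{a_n}n\ll1,\]
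and this bound also holds for the corresponding terms of $G_U^*$. For $n\leq\sqrt t$ we have $w_n(s)=1+O(n/t^2)$ and $\varphi_n(s)=\lambda_ns-\pi/4+O(n^{3/2}/t)$. These errors contribute $O(t^{-1/8+\varepsilon})$ in total, which proves \eqref{eq:smoothE}.

Now put $\delta'=\delta^{1/3}$, $T=X^{\delta'/2}$ and $\ell=\log T$. By \eqref{eq:large}, with $\delta'$ in place of $\delta$, there is $t\in[T^{\delta'},T]$ with $G_\ell(t)\gg_\delta S(\ell)$. For $j\in\Z$ define
\[x_j=G_{2^{-j/2}\ell}(2^{j/2}t),\qquad x_j^*=G^*_{2^{-j/2}\ell}(2^{j/2}t).\]
We have $(-1)^nd(n)=-d(n)+4d(n/2)-2d(n/4)$, where $d$ vanishes off the integers. Hence
\[x^*_{j-1}=-x_{j-1}+2^{5/4}x_j-2^{-1/2}x_{j+1}.\]

By \eqref{eq:mass}, $x_j\ll\ell\,2^{0.3|j|}$. As $2^{0.3}<4/3$ and $x_0>0$, we may choose $j$ maximizing $(3/4)^{|j|}x_j$. Then $x_j\geq(4/3)^{|j|}x_0$, so $|j|\ll\log\ell$. Since $x_j$ is large, \eqref{eq:mass} also forces $2^{-j/2}\ell\geq1$. Maximality gives $x_{j\pm1}\leq\frac43x_j$, and therefore
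\[x_{j-1}^*\geq\left(2^{5/4}-\tfrac43\left(1+2^{-1/2}\right)\right)x_j\geq\frac{x_0}{10}\gg_\delta S(\ell).\]
By \eqref{eq:smoothE}, there is $s$ within distance $1$ of $2^{(j-1)/2}t$ with $\mathcal E^*(s)\gg_\delta S(\ell)$. Since $\delta<\delta'^2<\delta'<1$, the point $x=2\pi s^2=t^2\ell^{O(1)}$ lies in $[X^\delta,X]$ for large $X$. Theorem~\ref{thm:riemann} now follows from Lemma~\ref{lem:count}. \qed

\end{document}
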